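\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Bun}{\mathscr{B}un}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\gr}{gr}

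\title{Schematic Moduli Spaces via Hecke Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fernandez Herrero, Wei{\ss}mann and Zhang showed that a separated schematic
moduli space of principal bundles on a curve is open in the moduli space of
semistable bundles. We give a short proof, which replaces the computation of
the Picard group of the stack of bundles by a calculation on a projective line.
We also give brief proofs of their general criteria for schematicness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moduli space built by the intrinsic methods of \cite{AHH} comes as an
algebraic space, and deciding whether it is a scheme is a separate problem.
Fernandez Herrero, Wei{\ss}mann and Zhang \cite{FWZ} study this problem for
\emph{weak topological moduli spaces} (Definition~\ref{def:wtms}), a class that
includes good and adequate moduli spaces. Their work culminates in the following
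theorem on the stack $\Bun_G^d$ of principal $G$-bundles of degree $d$. Our main
purpose is to give a simpler proof of it.

\begin{theorem}[Theorems~\ref{thm:semistable} and \ref{thm:open}]\label{thm:main}
Let $G$ be a connected reductive group and $C$ a smooth projective connected
curve of genus $g_C\geq 1$, both over an algebraically closed field of any
characteristic. Suppose that an open substack $\sU\subseteq\Bun_G^d$ has a weak
topological moduli space $U$ which is a separated scheme.

Then every bundle in $\sU$ is semistable, and the natural map from $U$ to the
moduli space $M_G^{d,ss}$ of semistable bundles is an open immersion.
\end{theorem}

For $g_C\geq2$ this is \cite[Thm.~1.4]{FWZ}. For adequate moduli spaces the first
assertion is due to Wei{\ss}mann and Zhang \cite[Thm.~A]{WZ}. Both papers rely on
the computation of $\Pic(\Bun_G^d)$ by Faltings \cite{Fal} and Biswas--Hoffmann
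\cite{BH}. To apply it, they pass through a central isogeny to products of stacks
of twisted bundles for simply connected groups. The proof in \cite{FWZ} also
uses schematic fibers and a product formula for them, the existence of stable
bundles, a codimension estimate for the unstable locus, and descent of
determinant line bundles.

We use none of these. Each simple root $\alpha$ gives a connected family of maps
$\bP^1\to\Bun_G^d$, the \emph{Hecke lines}, on which a given effective divisor
$D$ has some degree $c_\alpha\geq0$. Compare the torus weights at the two ends of
such a line, and then apply a reflection. This shows that the degeneration of a
bundle outside $D$ along a parabolic reduction meets $D$ with multiplicity
\[
  -\sum_{\alpha}c_\alpha\pair{\alpha}{\mu}\pair{\omega_\alpha}{\lambda}.
\]
Here $\mu$ is the slope of the reduction, $\lambda$ is the cocharacter of the
degeneration, and the $\omega_\alpha$ are the fundamental weights.

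We take for $D$ the boundary of an affine chart of $U$, and both assertions
follow. For a degeneration inside the semistable locus the sum is zero, which
lets us invert $U\to M_G^{d,ss}$ on the chart. At an unstable bundle the formula
forces some $c_\alpha$ to vanish. The corresponding lines are then contracted in
$U$, and this produces infinitely many $n$-torsion points on the Jacobian of $C$
for a fixed $n$. All reductive groups are treated at once. The background we
need is listed in Section~\ref{sub:background}.

Several of the ideas have earlier sources. Testing a boundary divisor against
degenerations is the strategy of \cite{WZ}, which builds on the converse to GIT
in \cite[\S11]{Alp13}. Harder--Narasimhan strata are used to find distinct closed
points in \cite[Lem.~5.4]{FWZ}. Hecke curves go back to \cite{NR}, and the degree
of a line bundle on them is a form of its central charge, cf.\ \cite{Fal}.
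Relating such a degree to the weights at two fixed points is a standard device,
see for instance \cite[proof of Lem.~5.3]{BF}. The displayed formula could also be
deduced from \cite{BH} and the weight computation in \cite[\S1.F]{Hei17}. Our
contribution is its direct proof and the short deduction of
Theorem~\ref{thm:main} from it.

In \cite{FWZ}, Theorem~\ref{thm:main} is derived from a general criterion
\cite[Thm.~1.3]{FWZ} involving the \emph{schematic fiber} $\Fib_x(\sX)$. Although
we do not need this criterion, we prove it too, directly from the definition.

\begin{theorem}[Section~\ref{sub:criteria}]\label{thm:criterion}
Let $\pi:\sX\to X$ be a weak topological moduli space, with $\sX$ integral and $X$
separated, and let $x$ be a closed point of $\sX$. Then $\pi(x)$ is schematic if
and only if $\Fib_x(\sX)$ has no closed point other than $x$.
\end{theorem}

\subsection*{Outline of the paper}
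Section~\ref{sec:local} proves Theorem~\ref{thm:criterion} and, for completeness,
\cite[Thms.~1.1 and 1.2]{FWZ}. That section only condenses the arguments of
\cite{FWZ}, and we claim no new idea in it. The new proof of
Theorem~\ref{thm:main} is independent of it: Section~\ref{sec:divisors}
establishes the multiplicity formula, and Section~\ref{sec:applications} deduces
the theorem.

\subsection*{Some notation and conventions}
The ground field $k$ is algebraically closed. As in \cite{FWZ}, algebraic stacks
and spaces are quasi-separated and locally of finite type over $k$. Points are
$k$-points. A point of an algebraic space is \emph{schematic} if it has an affine
open neighborhood.

\begin{definition}[{\cite[Def.~4.28]{FWZ}}]\label{def:wtms}
A morphism $\pi:\sX\to X$ to an algebraic space is a \emph{weak topological moduli
space} if
\begin{enumerate}[(i)]
\item it is initial among morphisms to algebraic spaces, and remains so after
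flat base change on $X$;
\item it is quasi-compact, quasi-separated and universally closed;
\item its fiber over each point has exactly one closed point.
\end{enumerate}
\end{definition}

Such a morphism is surjective. A non-empty closed subset of a quasi-compact stack
contains a closed point \cite[Tag 0DQN]{SP}, so
\begin{equation}\label{eq:specialize}
\text{every point of a fiber of $\pi$ specializes to the closed point of that fiber.}
\end{equation}

\section{Local geometry via functions}\label{sec:local}

In this section we recall the schematic fiber and prove the general criteria. Only
the underlying set of the schematic fiber plays a role.

\subsection{Schematic fibers}
Let $x$ be a point of an integral stack $\sX$. A \emph{test map} at $x$ is a
morphism $f:\sV\to\bA^n$ on an open neighborhood of $x$ with $f(x)=0$. Let $Z(f)$
be the closure of $f^{-1}(0)$ in $|\sX|$. Restricting $f$ or adding coordinates
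can only shrink $Z(f)$. Since $x$ has a Noetherian neighborhood, there is thus a
smallest such set. It is the \emph{schematic fiber} $\Fib_x(\sX)$ of
\cite[Def.~4.8]{FWZ}. We call $f$ \emph{minimal} if $Z(f)=\Fib_x(\sX)$.

Every irreducible component of $\Fib_x(\sX)$ contains $x$, as any other could be
removed from $\sV$. A divisor through $x$ which is principal near $x$ contains
$\Fib_x(\sX)$, because its equation is a test map. Conversely, the non-zero
coordinates of a minimal test map define such divisors. So $\Fib_x(\sX)$ is also
the union of the components through $x$ of the intersection of these divisors,
which is the other description used in \cite{FWZ}.

\begin{lemma}\label{lem:test}
A point $x$ of a separated algebraic space is schematic if and only if
$g^{-1}(0)=\{x\}$ for some test map $g$ at $x$.
\end{lemma}
\begin{proof}
If $x$ is schematic, embed an affine neighborhood in $\bA^n$. Conversely, such a
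$g$ is quasi-finite at $x$, hence near $x$. An algebraic space which is separated
and locally quasi-finite over a scheme is a scheme \cite[Tag 03XX]{SP}.
\end{proof}

\subsection{Criteria for schematic points}\label{sub:criteria}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $y=\pi(x)$. If $y$ is schematic, take $g$ at $y$ as in Lemma~\ref{lem:test}.
Then $\Fib_x(\sX)\subseteq Z(g\circ\pi)=\pi^{-1}(y)$, whose only closed point is
$x$.

Conversely, let $f:\sV\to\bA^n$ be a minimal test map. By \eqref{eq:specialize},
$\sV$ contains $\pi^{-1}(y)$. So $V=X\setminus\pi(\sX\setminus\sV)$ is an open
neighborhood of $y$, and on $\pi^{-1}(V)\subseteq\sV$ we can write $f=g\circ\pi$
with $g:V\to\bA^n$. If $g(y')=0$, then the closed point of $\pi^{-1}(y')$ is a
closed point of $\Fib_x(\sX)$, so it equals $x$. Hence $g^{-1}(0)=\{y\}$, and
Lemma~\ref{lem:test} applies.
\end{proof}

\begin{theorem}[{\cite[Thm.~1.2]{FWZ}}]
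A point $x$ of an integral algebraic space $X$ is schematic if and only if all of
the following fail.
\begin{enumerate}[(A)]
\item For some effective Cartier divisor $D$ on an open neighborhood of $x$, the
bundle $\cO(D)$ is non-trivial on every smaller neighborhood.
\item Some closed subspace $Z\ni x$, of positive dimension at $x$, satisfies
$Z\cap V\subseteq D$ for all open $V\ni x$ and all effective Cartier divisors
$D\subset V$ through $x$.
\item No open neighborhood of $x$ is separated.
\end{enumerate}
\end{theorem}
\begin{proof}
If $x$ has an affine neighborhood, then (A) and (C) clearly fail, and generators
of the maximal ideal of $x$ show that (B) fails. Now suppose that all three fail.
By the failure of (A), each divisor $D\subset V$ as in (B) is principal near $x$,
so it contains $\Fib_x(X)\cap V$. By the failure of (B), we get
$\Fib_x(X)=\{x\}$. Apply Lemma~\ref{lem:test} on a separated neighborhood of $x$.
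\end{proof}

\subsection{Uniform base points}
A point $x$ is a \emph{local uniform base point} if it lies on all prime divisors
of some open neighborhood. It is \emph{schematically trivial} if every morphism
from an open neighborhood of $x$ to a $k$-scheme factors through a $k$-point.

\begin{theorem}[{\cite[Thm.~1.1]{FWZ}}]
These two notions agree on a proper, irreducible, locally factorial algebraic
space $X$.
\end{theorem}
\begin{proof}
A non-constant function $f$ near $x$ has a non-empty fiber over some $a\neq f(x)$,
whose closure is a divisor missing $x$. So near a local uniform base point all
functions are constant. A morphism from a neighborhood of $x$ to a scheme is then
constant on the preimage of an affine open around the image of $x$. It is
therefore constant, since $X$ is integral.

Conversely, let $x$ be schematically trivial. As $X$ is normal and proper,
$A=\Pic^0_{X,\mathrm{red}}$ is an abelian variety \cite[Thm.~4.3.1]{Bro09} and
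$\Pic(X)/A(k)$ is finitely generated \cite[Thm.~3.4.1]{Bro12}. A Poincar\'e bundle
on $X\times A$ defines a morphism $X\to\Pic_A$, which must be constant. So the
Poincar\'e bundle is an exterior product, and $A=0$. The prime divisors missing
$x$ are linearly independent in the finitely generated group $\Pic(X)$, because a
relation would give a non-constant function near $x$. They are therefore finite
in number, and their complement is the required neighborhood.
\end{proof}

\section{Divisors on the stack of bundles}\label{sec:divisors}

In this section we compute the multiplicity with which an effective divisor on
$\sB:=\Bun_G^d$ meets a degeneration (Proposition~\ref{prop:multiplicity}). The
genus of $C$ does not enter.

\subsection{Principal bundles on a curve}\label{sub:background}
Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, with simple
roots $\Delta$. For $\alpha\in\Delta$ let $\omega_\alpha\in\mathbb{Q}\Delta$ be the
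fundamental weight. It is a non-negative combination of simple roots in which
$\alpha$ has a positive coefficient. A bundle is semistable if
$\deg\chi_*F\leq0$ for each parabolic reduction $F$ and each dominant character
$\chi$ of that parabolic which is trivial on the center of $G$.

\subsubsection{Degrees and slopes}
For a Levi subgroup $H\supseteq T$, the stack $\Bun_H$ is smooth, and its
connected components are indexed by $\pi_1(H)$, the quotient of $X_*(T)$ by the
coroots of $H$ \cite[Prop.~4.1, Thm.~5.8]{Hof}. In particular $\sB$ is smooth and
irreducible.

Let $Q\supseteq B$ be a parabolic with Levi subgroup $H\supseteq T$. A $Q$-bundle
$F$ induces an $H$-bundle $F_H$, and we put $\gr F=F_H\times^HG$. The \emph{slope}
$\mu\in X_*(T)_{\mathbb Q}$ of $F$ is the average, under the Weyl group $W_H$, of
any lift to $X_*(T)$ of the degree of $F_H$. Thus $\pair{\alpha}{\mu}=0$ for the
roots $\alpha$ of $H$. Every $Q$-bundle is trivial on a dense open subset of $C$,
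by the theorem of Steinberg and Borel--Springer \cite[8.6]{BS}.

\subsubsection{The canonical reduction}\label{subsub:HN}
An unstable bundle has a reduction $F$ to a parabolic $B\subseteq Q\subsetneq G$
such that $F_H$ is semistable and $\pair{\alpha}{\mu}>0$ for all simple roots
$\alpha$ outside $H$. In the component of $\Bun_Q$ containing $F$, let $\sS$ be the
open substack where the $H$-bundle is semistable. Then $\sS$ is finite, radicial
and surjective over a locally closed substack of $\sB$
\cite[\S2.3, main theorem (a), (c)]{Sch}. In particular, $|\sS|\to|\sB|$ is a
homeomorphism onto its image.

\subsubsection{Degenerations}
A dominant cocharacter $\lambda$ defines a parabolic $Q_\lambda\supseteq B$ with
Levi subgroup $H=Z_G(\lambda)$. Let $F$ be a reduction of a bundle $P$ to
$Q_\lambda$, with transition functions $g_{ij}$. The functions
$\lambda(z)g_{ij}\lambda(z)^{-1}$ define the \emph{Rees degeneration}
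$(P_z)_{z\in\bA^1}$, with $P_1=P$ and $P_0=\gr F$. Multiplication by $\lambda(a)$
in each chart gives isomorphisms $P_z\to P_{az}$, so this is a morphism
$[\bA^1/\gm]\to\sB$. Every morphism $[\bA^1/\gm]\to\sB$ taking non-isomorphic
values at $0$ and $1$ arises in this way \cite[Lem.~1.13]{Hei17}.

\subsubsection{The moduli space}
The semistable locus $\sB^{ss}$ is open and quasi-compact. It has an adequate
moduli space $\pi:\sB^{ss}\to M:=M_G^{d,ss}$, which is a projective variety
\cite{GLSS,Hei08}. We need the usual description of its fibers, and recall the
argument.

\begin{lemma}[S-equivalence]\label{lem:S}
Let $P$ be semistable and let $P_0$ be the closed point of $\pi^{-1}(\pi(P))$.
Then $P_0\cong\gr F$ for a reduction $F$ of $P$ to some $Q_\lambda$ whose slope
satisfies $\pair{\alpha}{\mu}=0$ for all $\alpha\in\Delta$.
\end{lemma}
\begin{proof}
If $P\cong P_0$, take $\lambda=0$. Otherwise write $\sB^{ss}=[Y/G^n]$, where $Y$ is
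the algebraic space of semistable bundles framed at $n\gg0$ fixed points of $C$.
The map $Y\to M$ is adequately affine, hence affine \cite[Thm.~4.3.1]{Alp14}. For
a reductive group acting on an affine scheme, the closed orbit in the closure of
an orbit is reached as the limit along a one-parameter subgroup
\cite[Thm.~1.4]{Kem}. So $P_0=\gr F$ is the limit of a Rees degeneration of $P$.

The bundle $F_H$ gives reductions of the semistable bundle $P_0$ both to
$Q_\lambda$ and to its opposite. Hence $\pair{\omega_\alpha}{\mu}=0$ for the simple
roots $\alpha$ outside $H$. These weights and the roots of $H$ together span
$\mathbb{Q}\Delta$.
\end{proof}

\subsection{Hecke lines}
Let $p\in C$ be a point with uniformizer $t$, and let $\tau$ be a trivialization of
a bundle $P\in\sB$ over $\Spec k[[t]]$. For $g\in G(k((t)))$, let $P^g$ be the
bundle which equals $P$ away from $p$ and is trivialized by $\tau g$ at $p$. It
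depends only on the coset $gG(k[[t]])$, and the construction works in families
\cite{BL}.

For $\alpha\in\Delta$, let $\mathrm{SL}_2\to G$ be the associated homomorphism and
$u_\alpha:\mathbb{G}_a\to G$ its restriction to the upper unipotent matrices. The
identity
\[
\begin{pmatrix}1&z/t\\0&1\end{pmatrix}
\begin{pmatrix}0&-z\\1/z&t\end{pmatrix}
=\begin{pmatrix}1/t&0\\1/z&t\end{pmatrix}
\]
shows that $z\mapsto P^{u_\alpha(z/t)}$ extends to a morphism
\[
\bP^1\to\sB,\qquad 0\mapsto P,\qquad\infty\mapsto P^{\alpha^\vee(1/t)}.
\]
We call it an \emph{$\alpha$-line} at $p$, and we call these two bundles its
\emph{ends}.

\subsection{Weights and multiplicities}
Fix an effective divisor $D\subset\sB$, possibly empty. Let $\cL=\cO(D)$, with its
canonical section $s$.

Let $\nu\in X_*(T)$ lift $d$, and let $E$ be a $T$-bundle of degree $\nu$. The
torus $T$ acts by automorphisms on $E\times^TG$, hence by a character on the fiber
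of $\cL$ at this bundle. As $\Bun_T^\nu$ is connected, the character depends only
on $\nu$. We denote it by $w(\nu)\in X^*(T)$.

\begin{lemma}[Weights from lines]\label{lem:weights}
For each $\alpha\in\Delta$, the bundle $\cL$ has the same degree $c_\alpha\geq0$ on
all $\alpha$-lines. Moreover,
\[
w(\nu)=-\sum_{\alpha\in\Delta}c_\alpha\pair{\alpha}{\nu}\,\omega_\alpha .
\]
\end{lemma}
\begin{proof}
First fix $p$ and $t$. The pairs $(P,\tau)$ form a torsor over $\sB$ under the
connected group scheme $G[[t]]$. So the $\alpha$-lines at $p$ form a connected
family, and $\cL$ has a constant degree $c_\alpha$ on them. Taking $P\notin D$
shows that $c_\alpha\geq0$.

Now take $P=E\times^TG$, with $\tau$ a trivialization of $E$. An element $a\in T$
induces isomorphisms $P^g\to P^{ag}$, so the $\alpha$-line is $T$-equivariant for
the action $a\cdot z=\alpha(a)z$. Its ends come from $T$-bundles of degrees $\nu$
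and $\nu+\alpha^\vee$. An equivariant line bundle of degree $c_\alpha$ on this
$\bP^1$ is a twist by a character of $\cO(c_\alpha[0])$, which has weight
$c_\alpha\alpha$ at $0$ and weight zero at $\infty$. Therefore
\begin{equation}\label{eq:step}
w(\nu)-w(\nu+\alpha^\vee)=c_\alpha\alpha .
\end{equation}
In particular, $c_\alpha$ does not depend on $p$ or $t$.

Let $s_\alpha$ be the reflection in $\alpha$. The $T$-bundles $E$ and $s_\alpha E$
induce the same $G$-bundle, with $T$-actions that differ by $s_\alpha$. Hence
\[
w(s_\alpha\nu)=s_\alpha w(\nu)=w(\nu)-\pair{w(\nu)}{\alpha^\vee}\,\alpha .
\]
On the other hand $s_\alpha\nu=\nu-\pair{\alpha}{\nu}\alpha^\vee$, so iterating
\eqref{eq:step} gives
\[
w(s_\alpha\nu)=w(\nu)+c_\alpha\pair{\alpha}{\nu}\,\alpha .
\]
Comparing the two, we find $\pair{w(\nu)}{\alpha^\vee}=-c_\alpha\pair{\alpha}{\nu}$.

It remains to see that $w(\nu)\in\mathbb{Q}\Delta$. The maximal central torus of
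$G$ acts on every bundle, hence on $\cL$, by a single character because $\sB$ is
connected. This character is trivial, since the non-zero section $s$ is invariant.
\end{proof}

\begin{proposition}[Multiplicity formula]\label{prop:multiplicity}
Let $P\notin D$, and let $F$ be a reduction of $P$ to $Q_\lambda$ of slope $\mu$.
On the Rees degeneration, $s$ vanishes at $z=0$ to order
\begin{equation}\label{eq:mult}
m=-\sum_{\alpha\in\Delta}c_\alpha\pair{\alpha}{\mu}\pair{\omega_\alpha}{\lambda}.
\end{equation}
In particular $m\geq0$, with equality if and only if $\gr F\notin D$.
\end{proposition}
\begin{proof}
The pullback of $s$ is a non-zero invariant section of a $\gm$-equivariant line
bundle on $\bA^1$. In a trivialization it satisfies $s(az)=a^ms(z)$, where $m$ is
the weight of $\lambda$ on the fiber of $\cL$ at $\gr F$. So it vanishes to order
$m$.

Since $\lambda$ is central in $H$, its weight on $\cL$ is defined and locally
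constant on all of $\Bun_H$. Hence $m=\pair{w(\nu)}{\lambda}$ for every
$\nu\in X_*(T)$ lifting the degree of $F_H$. The formula of
Lemma~\ref{lem:weights} is linear in $\nu$, so averaging over a $W_H$-orbit of
such lifts gives \eqref{eq:mult}.
\end{proof}

\begin{example}
As a check on signs, let $D$ be the theta divisor $\{h^0\neq0\}$ on the stack of
rank $2$ bundles of degree $2g_C-2$. Here $c_\alpha=1$. For a line subbundle $N$
and $\lambda=(1,0)$, the formula gives $m=g_C-1-\deg N$. By Riemann--Roch, this is
indeed non-negative when the bundle has no sections.
\end{example}

\section{Applications to moduli of bundles}\label{sec:applications}

In this section we prove the two assertions of Theorem~\ref{thm:main}. Let
$\sU\subseteq\sB$ be an open substack with a weak topological moduli space
$\eta:\sU\to U$, and let $V\subseteq U$ be a non-empty affine open. Let $D$ be the
union of the irreducible components of $\sB\setminus\eta^{-1}(V)$ of codimension
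$1$. Since $\sB$ is smooth and $V$ is affine, Hartogs's lemma extends
$\eta^{-1}(V)\to V$ to a morphism
\[
\phi:\sB\setminus D\to V .
\]
We apply Section~\ref{sec:divisors} to this divisor $D$.

\subsection{Semistability}

\begin{theorem}\label{thm:semistable}
If $g_C\geq1$, then every bundle in $\eta^{-1}(V)$ is semistable. In particular,
if $U$ is a scheme, then $\sU\subseteq\sB^{ss}$.
\end{theorem}
\begin{proof}
Suppose not. The unstable locus is closed, so by \eqref{eq:specialize} some
unstable $P\in\eta^{-1}(V)$ is the closed point of its fiber. Let $F,Q,H,\mu,\sS$
be the data of its canonical reduction (Section~\ref{subsub:HN}), and choose a
simple root $\alpha$ outside $H$.

\smallskip\noindent\textit{Step 1: the $\alpha$-lines are contracted.}
Let $\lambda\in X_*(T)$ be a positive multiple of $\mu$, so that $Q=Q_\lambda$. As
$\mu$ is dominant, every term of the sum in \eqref{eq:mult} is non-negative. Since
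$m\geq0$, every term vanishes. But $\pair{\alpha}{\mu}>0$ and
$\pair{\omega_\alpha}{\lambda}>0$, so $c_\alpha=0$. Thus an $\alpha$-line with one
end outside $D$ is disjoint from $D$. As $V$ is affine, $\phi$ is constant on such
a line.

\smallskip\noindent\textit{Step 2: moving $P$ in its fiber.}
Trivialize $F$ on a dense open $C^\circ\subseteq C$ and fix $p\in C^\circ$. For a
divisor $\delta=\sum n_q\,q$ on $C^\circ$, let $F(\delta)$ be the $Q$-bundle
obtained by modifying $F$ at each $q$ by $\alpha^\vee(t_q^{-n_q})$, where $t_q$ is
a uniformizer. Equivalently, $F(\delta)$ is glued from $F$ away from $\delta$ and
from $\alpha^\vee_*\cO(\delta)$ on $C^\circ$. Hence the bundles $F(q-p)$, for
$q\in C^\circ$, form an algebraic family whose member at $q=p$ is $F$.

Let $P(\delta)$ be the $G$-bundle induced by $F(\delta)$. Then $P(\delta)$ and
$P(\delta+q)$ are the ends of an $\alpha$-line at $q$. So one $\alpha$-line joins
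$P$ to $P(-p)$, and another joins $P(-p)$ to $P(q-p)$. By Step 1,
\[
P(q-p)\notin D\quad\text{and}\quad\phi(P(q-p))=\phi(P)
\qquad\text{for all }q\in C^\circ .
\]

\smallskip\noindent\textit{Step 3: too many torsion points.}
For all $q$ in an open neighborhood of $p$, we have $F(q-p)\in\sS$ and
$P(q-p)\in\eta^{-1}(V)$. By Step 2 and \eqref{eq:specialize}, the bundle $P(q-p)$
then specializes to $P$. Since $|\sS|\to|\sB|$ is a homeomorphism onto its image,
$F(q-p)$ specializes to $F$.

Choose $n>0$ such that $\chi=n\omega_\alpha$ is a character of $Q$. It defines a
morphism $\chi_*$ from $\Bun_Q$ to the Picard scheme of $C$, where all $k$-points
are closed. Therefore
\[
\chi_*F\cong\chi_*\bigl(F(q-p)\bigr)\cong\chi_*F\otimes\cO_C(q-p)^{\otimes n}.
\]
As $g_C\geq1$, the line bundles $\cO_C(q-p)$ are pairwise non-isomorphic. So the
Jacobian of $C$ has infinitely many $n$-torsion points, a contradiction.
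\end{proof}

\subsection{The open immersion}

\begin{theorem}\label{thm:open}
Suppose that $\sU\subseteq\sB^{ss}$ and that $U$ is separated. Let $h:U\to M$ be
the induced morphism. Then $h$ maps $V$ isomorphically onto an open subscheme
$M'\subseteq M$, and $h^{-1}(M')=V$. In particular, if $U$ is a scheme, then $h$
is an open immersion.
\end{theorem}
\begin{proof}
Let $P\in\sB^{ss}\setminus D$, and take $P_0=\gr F$ as in Lemma~\ref{lem:S}. Every
term of \eqref{eq:mult} vanishes, so $P_0\notin D$. By \eqref{eq:specialize}, the
whole fiber $\pi^{-1}(\pi(P))$ misses $D$. Hence
\[
\sB^{ss}\setminus D=\pi^{-1}(M'),\qquad
\text{where } M':=M\setminus\pi(D\cap\sB^{ss})\text{ is open.}
\]
So $h(V)\subseteq M'$, and $\phi$ descends to a morphism $\psi:M'\to V$. On
$\eta^{-1}(V)$ we have $\psi\circ h\circ\eta=\psi\circ\pi=\eta$. The universal
property of $\eta$ now gives $\psi\circ h|_V=\mathrm{id}_V$.

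Thus $h|_V:V\to M'$ is a section of a separated morphism, hence a closed
immersion. Its image is dense, because $\eta^{-1}(V)$ is dense in $\sB^{ss}$. As
$M'$ is reduced, $h|_V$ is an isomorphism with inverse $\psi$.

In turn, $\psi$ is a section of the separated morphism $h^{-1}(M')\to M'$, so its
image $V$ is closed in $h^{-1}(M')$. Since $U$ is irreducible, $V=h^{-1}(M')$. The
last assertion follows by covering $U$ with affine opens.
\end{proof}

Theorems~\ref{thm:semistable} and \ref{thm:open} together prove
Theorem~\ref{thm:main}. They also give its sharper forms
\cite[Thms.~5.7 and 5.11]{FWZ}: the first does not require $U$ to be separated,
and the second describes the schematic locus of $U$ when $U$ is only a separated
algebraic space.

\end{document}
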